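\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\QD}{\mathcal{QD}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\EL}{\mathcal{EL}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Scirc}{{\mathring{S}}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Long twists make veering triangulations non-geometric}
\author{Claude}
\date{Autonomous unpublished manuscript}

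\begin{abstract}
Futer, Taylor, and Worden proved that a generic pseudo-Anosov mapping class has a non-geometric veering triangulation, both for random walks and for closed geodesics in moduli space. Their proof rests on computer-certified examples, spread to all surfaces using the Thurston norm. We give a short proof that uses neither. One construction serves for every surface of complexity at least $2$, and two elementary cross-ratio computations show that it is not geometric. Our random walk argument also gives a rate of decay and needs no moment assumption.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In \cite{Ago11}, Agol attached a canonical ideal triangulation to every pseudo-Anosov mapping class $\varphi$ of a surface $S$. Remove the singularities of $\varphi$ to get a surface $\Scirc$, and let $\mathring M_\varphi$ be the mapping torus of the restricted map. This is a cusped hyperbolic $3$--manifold, and Agol's \define{veering triangulation} $\tau_\varphi$ divides it into ideal tetrahedra. Each tetrahedron can be straightened in the complete hyperbolic metric. One calls $\tau_\varphi$ \define{geometric} if all the straightened tetrahedra are positively oriented.

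Agol asked whether this always happens. It does on the once-punctured torus and the four-punctured sphere; see \cite{Gue06}. Hodgson, Issa, and Segerman \cite{HIS16} found the first counterexamples by computer, and Worden's experiments \cite{Wor20} indicated that counterexamples are the rule. Futer, Taylor, and Worden \cite{FTW20} confirmed this by proving the two theorems below. The purpose of this paper is to give them a simpler proof.

Throughout, $S$ is a connected oriented surface of genus $g$ with $n$ punctures, whose \define{complexity} $\xi(S)=3g-3+n$ is at least $2$.

\begin{theorem}[Futer--Taylor--Worden]\label{thm:walk}
Let $(\omega_n)$ be the simple random walk on $\Mod(S)$ defined by any finite generating set. Almost surely, all but finitely many $\omega_n$ are pseudo-Anosov and have non-geometric veering triangulations.
\end{theorem}

Write $\G(L)$ for the set of pseudo-Anosov conjugacy classes in $\Mod(S)$ with dilatation at most $e^L$.

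\begin{theorem}[Futer--Taylor--Worden]\label{thm:count}
The proportion of classes in $\G(L)$ with non-geometric veering triangulation tends to $1$ as $L\to\infty$.
\end{theorem}

As in \cite{FTW20}, the proof has two independent parts: find one example, and show that a generic mapping class imitates it. A pseudo-Anosov is \define{principal} if its foliations have one prong at each puncture and three prongs at every other singularity. We call it \define{mixed} if its veering triangulation has both a positively and a negatively oriented tetrahedron after straightening. In particular, the triangulation of a mixed pseudo-Anosov is not geometric.

\subsection{Existence of mixed pseudo-Anosovs}

\begin{theorem}\label{thm:exists}
If $\xi(S)\ge2$, then $\Mod(S)$ contains a mixed principal pseudo-Anosov.
\end{theorem}

In \cite{FTW20}, this step takes six mapping classes found by computer search, certified with three software packages. It then reaches the remaining surfaces case by case, through Thurston norm calculations and covers. Our examples are instead the products of Dehn twists \eqref{eq:word}, and they can be checked by hand.

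Here is the mechanism. Twisting $N$ times about a curve creates a grid of tetrahedra. Each is spanned by consecutive singularities $a_i,a_{i+1}$ on one side of the curve and $b_j,b_{j+1}$ on the other. As $N\to\infty$ the curve becomes a cusp, which we put at $\infty$. Far out in the grid, the shapes are then asymptotic to positive multiples of $(a_{i+1}-a_i)(b_{j+1}-b_j)$. These products add up to $1$ over a period. So if none lies in the lower half-plane, they are all real, and the $a_i$ are collinear.

We arrange for three long twists to share three consecutive points $a_i$. The circle through these points must then pass through all three cusps. A second computation shows that the $b_j$ move monotonically with respect to this circle, so those of the middle twist are trapped on it. This contradicts the fact that the middle cusp has rank two.

The examples are instances of Penner's construction \cite{Pen88}, built on one-cylinder surfaces like those of \cite{Zor08}. Dehn surgery was used earlier by Schleimer and Segerman to produce infinite families of non-geometric veering triangulations; see \cite{SS} and the account in \cite{Wor20}. Tsang \cite{Tsa24} describes the veering triangulations of Penner's maps by surgery, and Gu\'eritaud \cite{Gue06} analyzes shapes in long twist regions of punctured torus bundles. As far as we know, the collinearity obstruction is new.

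\subsection{From one example to a generic one}

We show in Proposition~\ref{prop:open} that being mixed and principal is an open condition on the flat structure. The idea is that of \cite[Proposition 6.2]{FTW20}, and like that result ours relies on the Ending Lamination Theorem. Theorem~\ref{thm:count} then follows from equidistribution of closed geodesics, as in \cite{BGH20,FTW20}.

For random walks, \cite{FTW20} follows Gadre and Maher \cite{GM18} in establishing fellow traveling of Teichm\"uller geodesics. We only need to permute the steps of the walk cyclically and apply one estimate in the curve graph. This is a simple form of the matching arguments in \cite{GM18,MT21}. Call a semigroup of mapping classes \define{non-elementary} if it contains two pseudo-Anosovs with no invariant foliation in common.

\begin{theorem}\label{thm:rate}
Let $(\omega_n)$ be the random walk driven by a probability measure $\mu$ on $\Mod(S)$. Suppose that the semigroup generated by the support of $\mu$ is non-elementary and contains a mixed principal pseudo-Anosov. Then there are $C,c>0$ such that
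\[
\PP(\omega_n\text{ is a mixed principal pseudo-Anosov})\ \ge\ 1-Ce^{-c\sqrt n}.
\]
\end{theorem}

For a simple random walk the semigroup is all of $\Mod(S)$. Thus Theorems~\ref{thm:exists} and~\ref{thm:rate}, with the Borel--Cantelli lemma, give Theorem~\ref{thm:walk}. Unlike \cite[Corollary 1.5]{FTW20}, Theorem~\ref{thm:rate} has no moment hypothesis. It falls short of the exponential decay observed in \cite{Wor20}.

\subsection{Organization}

Section~\ref{sec:background} collects background, and Section~\ref{sec:open} proves openness. Theorem~\ref{thm:rate} is proved in Section~\ref{sec:walk} and Theorem~\ref{thm:count} in Section~\ref{sec:count}. Sections~\ref{sec:examples} and~\ref{sec:filling} prove Theorem~\ref{thm:exists}, and can be read directly after Section~\ref{sec:background}.

\section{Background}\label{sec:background}

This section fixes notation and expresses the property of being mixed in terms of cross-ratios. General references are \cite{FM12,FLP12}.

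\subsection{Flat structures}

Let $\QD^1(S)$ be the space of marked unit-area quadratic differentials on $S$, with at most simple poles at the punctures. We view its points as flat structures, and count the punctures among the singularities. The principal stratum, where punctures have angle $\pi$ and other singularities have angle $3\pi$, is open. It is locally parametrized by the edge vectors of a triangulation by saddle connections. Sending a differential to its vertical and horizontal foliations is a homeomorphism onto the set of jointly filling pairs in $\MF(S)\times\MF(S)$ with intersection number $1$ \cite{HM79,GaMa91}.

A pseudo-Anosov with dilatation $\lambda$ is affine, with derivative $\mathrm{diag}(\lambda^{-1},\lambda)$, in each flat structure along one line of the Teichm\"uller flow. We call these its \define{flat structures}. Their vertical and horizontal foliations are minimal and uniquely ergodic, and contain no saddle connections.

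\subsection{Veering triangulations and their shapes}

We use Gu\'eritaud's description of $\tau_\varphi$ \cite{Gue16}. Take a flat structure of $\varphi$, and pass to the metric completion of the universal cover of $\Scirc$. The added points are the \define{singular points}. A \define{rectangle} is an embedded Euclidean rectangle with horizontal and vertical sides and no singular points in its interior. It is \define{maximal} exactly when each side has a singular point in its interior. We list these four points $(p_1,p_2,p_3,p_4)$ in the order bottom, right, top, left. The tetrahedra of the lift of $\tau_\varphi$ to the universal cover correspond to the maximal rectangles, and have the $p_i$ as vertices. The edge $p_1p_3$ always lies above $p_2p_4$, so this ordering orients all the tetrahedra coherently.

The holonomy of $\mathring M_\varphi$ restricts to a discrete faithful \define{fiber representation} $\rho_\varphi\colon\pi_1\Scirc\to\mathrm{PSL}_2(\CC)$. The stabilizer of a singular point $p$ maps to a parabolic group, whose fixed point we denote by $\hat p\in\CC\cup\{\infty\}$. Distinct singular points have distinct fixed points. The \define{shape} of a maximal rectangle $R$ is the cross-ratio
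\begin{equation}\label{eq:shape}
z(R)=\frac{(\hat p_2-\hat p_1)(\hat p_3-\hat p_4)}{(\hat p_4-\hat p_1)(\hat p_3-\hat p_2)},
\end{equation}
which is unchanged if $R$ is turned through $\pi$. The sign of $\im z(R)$ records the orientation of the straightened tetrahedron. Hence \emph{$\varphi$ is mixed if and only if $\im z(R)$ takes both a positive and a negative value.} This property depends only on the conjugacy class of $\varphi$.

\subsection{Ending laminations}

Let $\EL(\Scirc)$ be the space of minimal filling measured laminations with their measures forgotten. The following is the Ending Lamination Theorem \cite{Min10,BCM12}, in the form given by Leininger and Schleimer \cite[Theorem 6.5]{LS09}.

\begin{theorem}\label{thm:ELT}
Assigning to a doubly degenerate representation of $\pi_1\Scirc$ its two ending laminations is a homeomorphism from the space of conjugacy classes of such representations, with the algebraic topology, to the space of ordered pairs of distinct points of $\EL(\Scirc)$.
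\end{theorem}

By Thurston \cite{Thu86}, $\rho_\varphi$ is doubly degenerate, and its ending laminations are given by the invariant foliations of $\varphi$ on $\Scirc$.

\section{Persistence of tetrahedron shapes}\label{sec:open}

Both genericity arguments use the example only through the following statement.

\begin{proposition}\label{prop:open}
Let $q$ be a flat structure of a mixed principal pseudo-Anosov $\varphi$. Then $q$ has a neighborhood $U\subset\QD^1(S)$ such that every pseudo-Anosov with a flat structure in $U$ is mixed and principal.
\end{proposition}

\begin{proof}
Let $q_n\to q$ be flat structures of pseudo-Anosovs $\psi_n$. For large $n$, the differential $q_n$ is principal and arises by slightly deforming the triangles in a fixed triangulation of $q$. This gives piecewise affine homeomorphisms $f_n\colon(S,q)\to(S,q_n)$ that match the singularities and whose derivatives tend to the identity. Use them to identify all the punctured surfaces with $\Scirc$.

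Now $q_n\to q$ as differentials on $\Scirc$, so their foliations converge in $\MF(\Scirc)$. By Theorem~\ref{thm:ELT}, we have $\rho_{\psi_n}\to\rho_\varphi$ after conjugation. In particular, each parabolic fixed point $\hat p$ converges.

Let $R$ be a maximal rectangle of $q$. Enlarge it slightly, and slit the enlargement perpendicularly outward from each of its four singular points. The resulting planar region still embeds in the cover. Its image under $f_n$ is a small deformation of it, so for large $n$ the same four singular points span a maximal rectangle of $q_n$. The shape of that rectangle converges to $z(R)$ by \eqref{eq:shape}. Applying this to two rectangles on which $\im z$ has opposite signs shows that $\psi_n$ is mixed for large $n$.
\end{proof}

\section{Random walks}\label{sec:walk}

In this section we prove Theorem~\ref{thm:rate}. The curve graph $\C(S)$ is Gromov hyperbolic, and its loxodromic mapping classes are exactly the pseudo-Anosovs \cite{MM99}. Fix a basepoint $o$, and write $(x|y)$ for the Gromov product at $o$. Choose $\delta$ so that $(x|z)\ge\min\{(x|y),(y|z)\}-\delta$ on $\C(S)\cup\partial\C(S)$.

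We quote two results. By Klarreich \cite[Theorems 1.2--1.4]{Kla}, $\partial\C(S)$ is the space of minimal topological foliations, and minimal foliations converging there to a uniquely ergodic foliation also converge to it in $\PMF(S)$. The second is due to Gou\"ezel \cite[Theorem 1.3]{Gou22}.

\begin{theorem}[Gou\"ezel]\label{thm:Gouezel}
Let $\omega_n=g_1\cdots g_n$, where the $g_i$ are independent with law $\mu$ and the support of $\mu$ generates a non-elementary semigroup. Then $\omega_no$ converges almost surely to a point $\omega_\infty\in\partial\C(S)$, and there is $\kappa>0$ such that $\PP\big((\omega_no|\omega_\infty)\le\kappa n\big)\le e^{-\kappa n}$ for all $n$.
\end{theorem}

Fix a mixed principal pseudo-Anosov $\varphi$ in the semigroup, with attracting and repelling points $\varphi^\pm\in\partial\C(S)$.

\begin{lemma}\label{lem:shadow}
There is $D>0$ such that every $\psi\in\Mod(S)$ with $(\psi o|\varphi^+)>D$ and $(\psi^{-1}o|\varphi^-)>D$ is a mixed principal pseudo-Anosov.
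\end{lemma}

\begin{proof}
Consider any sequence with $\psi_n^{\pm1}o\to\varphi^\pm$. Then $(\psi_no|\psi_n^{-1}o)$ is bounded, while $d(o,\psi_no)\to\infty$. By the local-to-global principle for hyperbolic spaces, $\psi_n$ is loxodromic for large $n$, and its fixed points satisfy $(\psi_n^{\pm1}o|\psi_n^\pm)\ge d(o,\psi_no)-O(1)$. Hence $\psi_n^\pm\to\varphi^\pm$. By Klarreich's theorem, the invariant foliations of $\psi_n$ converge in $\PMF(S)$ to those of $\varphi$. So suitable flat structures of $\psi_n$ converge to one of $\varphi$, and Proposition~\ref{prop:open} applies for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The law of $\omega_\infty$ is $\mu$--stationary, so its support is invariant under the semigroup. As the semigroup is non-elementary, this closed set contains a point other than $\varphi^-$, and hence contains $\varphi^+$. The same reasoning applies to the reflected walk, whose steps are the $g_i^{-1}$. So there is $p>0$ such that, for all large $\ell$,
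\begin{equation}\label{eq:positive}
\PP\big((\omega_\ell o|\varphi^+)>D+\delta\big)\ge p,\qquad
\PP\big((\omega_\ell^{-1}o|\varphi^-)>D+\delta\big)\ge p.
\end{equation}

Let $n$ be large and $\ell=\lfloor\sqrt n\rfloor$. For each odd multiple $k$ of $\ell$ with $k+\ell\le n$, put
\[
\psi_k=g_{k+1}\cdots g_n\,g_1\cdots g_k,\qquad
u_k=g_{k+1}\cdots g_{k+\ell},\qquad
v_k=g_k^{-1}\cdots g_{k-\ell+1}^{-1}.
\]
Each $\psi_k$ is conjugate to $\omega_n$. The pair $(u_k,\psi_k)$ has the law of $(\omega_\ell,\omega_n)$, and $(v_k,\psi_k^{-1})$ has the corresponding law for the reflected walk. Choose $\kappa$ so that Theorem~\ref{thm:Gouezel} holds for both walks. Outside an event of probability at most $4ne^{-\kappa\ell}$, we then have
\[
(u_ko|\psi_ko),\ (v_ko|\psi_k^{-1}o)\ >\ \kappa\ell-\delta\ >\ D+\delta\qquad\text{for all }k.
\]
The $u_k$ and $v_k$ involve disjoint sets of steps, so they are all independent. By \eqref{eq:positive}, outside an event of probability at most $(1-p^2)^{\lfloor n/2\ell\rfloor}$, some $k$ satisfies both $(u_ko|\varphi^+)>D+\delta$ and $(v_ko|\varphi^-)>D+\delta$. Outside both events, Lemma~\ref{lem:shadow} applies to this $\psi_k$. The two exceptional probabilities add up to $O(e^{-c\sqrt n})$.
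\end{proof}

\section{Counting closed geodesics}\label{sec:count}

Here we deduce Theorem~\ref{thm:count} from Theorem~\ref{thm:exists}. Let $\Orb(L)$ be the set of closed orbits of prime period at most $L$ for the Teichm\"uller flow on $\QD^1(S)/\Mod(S)$. Let $\delta_\gamma$ be arclength measure on an orbit $\gamma$. The Masur--Veech probability measure $\nu$ is ergodic and has full support \cite{Mas82,Vee86}. Eskin and Mirzakhani \cite{EM11} proved that $|\Orb(L)|\sim e^{hL}/hL$, where $h=2\xi(S)$. Together with their count, Hamenst\"adt's equidistribution theorem \cite{Ham13} says that
\[
\nu_L=\frac1{L\,|\Orb(L)|}\sum_{\gamma\in\Orb(L)}\delta_\gamma\ \longrightarrow\ \nu\qquad\text{weakly}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Apply Proposition~\ref{prop:open} to the example of Theorem~\ref{thm:exists}, and let $Z$ be the union of the flow lines that miss the image of $U$. Every pseudo-Anosov with geometric triangulation has its orbit in $Z$. The complement of $Z$ is open, nonempty, and invariant, so it has full $\nu$--measure. Since $\nu_L$ has mass at most $1$, it follows that $\nu_L(Z)\to0$. The number of orbits in $Z$ with period in $(L/2,L]$ is at most $2|\Orb(L)|\nu_L(Z)$, which is $o(|\Orb(L)|)$.

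An orbit of period $\ell\le L$ comes from at least one and at most $KL/\ell$ classes in $\G(L)$, where $K$ bounds the orders of finite subgroups of $\Mod(S)$. Periods are bounded away from $0$. So the number of geometric classes in $\G(L)$ is at most
\[
o(|\Orb(L)|)+O\big(L\,|\Orb(L/2)|\big)=o(|\G(L)|).\qedhere
\]
\end{proof}

\section{A family of pseudo-Anosovs, via parallelograms}\label{sec:examples}

It remains to prove Theorem~\ref{thm:exists}. In this section we build principal pseudo-Anosovs $\varphi_N$ and locate some of their maximal rectangles. In the next, we show that $\varphi_N$ is mixed for large $N$.

\subsection{One row of squares}

Suppose that $S$ is obtained from a single cyclic row of unit squares by gluing horizontal edges in pairs, using translations and half-turns. Let $\alpha$ be the core of the row. The squares also fall into cyclic vertical columns, with cores $\beta_1,\dots,\beta_m$. The horizontal edges form a graph $\Gamma$, whose vertices we take to be the singularities. A \define{corner} is an occurrence of a vertex of $\Gamma$ along the boundary of the row. It lies between two edges of $\Gamma$, which may coincide.

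\begin{lemma}\label{lem:row}
There is such a tiling of $S$ in the principal stratum, with a corner neither of whose edges meets $\beta_1$.
\end{lemma}

\begin{proof}
Let $\alpha$ be nonseparating if $g\ge1$, and let it bound a twice-punctured disk if $g=0$. Cut along $\alpha$ to get a surface $Y$ with boundary circles $\partial^\pm$. Choose disjoint essential arcs in $Y$, one with both ends on $\partial^+$ and one with both ends on $\partial^-$. If $n\ge2$, the arcs can enclose one puncture each. Otherwise $g\ge2$, and we band two parallel nonseparating curves of $Y$ to $\partial^+$ and $\partial^-$.

Extend these to a maximal system of disjoint, non-parallel essential arcs with ends on $\partial Y$. It cuts $Y$ into hexagons and once-punctured bigons. The dual graph $\Gamma$ has a leaf at each puncture and is otherwise trivalent, and $S\smallsetminus\Gamma$ is an open annulus about $\alpha$. By Euler characteristic, $\Gamma$ has $2\xi(S)$ edges and hence $4\xi(S)\ge8$ corners.

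One edge of $\Gamma$ has both sides facing $\partial^+$, and another has both sides facing $\partial^-$. So we can give the edges positive integer lengths that make the two boundary circles of the annulus equally long. Make the annulus a row of unit squares. This is a principal flat structure, and we remain free to shift the top of the row by any integer.

If $g\ge1$, then $\Gamma$ is connected, so some edge appears on both the top and the bottom. Align its two copies, and let $\beta_1$ be a column through it. If $g=0$, then $\Gamma$ consists of two trees. Place a leaf of one directly above a leaf of the other, and let $\beta_1$ be the column formed by the two adjacent squares. Thus $\beta_1$ meets either one edge of $\Gamma$ or two leaf edges. These are adjacent to at most six corners.
\end{proof}

Fix this tiling and this \define{special corner}, and assume that the corner is on the bottom of the row.

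\subsection{The mapping classes}

Let $n_j$ be the number of squares in the $j$th column. Given positive vectors $w=(w_0,\dots,w_m)$ and $h=(h_0,\dots,h_m)$, define planar vectors
\[
u=(-w_0,h_0),\qquad v_j=(w_j,h_j)\ \ (1\le j\le m),\qquad c=\textstyle\sum_j n_jv_j.
\]
Replace each square of the $j$th column by the parallelogram spanned by $v_j$ and $u$. This gives a flat surface $X(w,h)$ with the same cone angles as before. The row develops to the strip between an increasing broken line $\sigma$ and its translate $\sigma+u$, both invariant under translation by $c$.

If $u+c$ still points up and to the left, the same strip is also tiled by parallelograms spanned by the $v_j$ and $u+c$. We call this retiling \define{move $0$}. Likewise, \define{move $j$} retiles the $j$th column, replacing $v_j$ by $v_j+n_ju$, provided this vector still points up and to the right. A move preserves the flat surface and the combinatorics of the tiling. It changes the marking by a Dehn twist $T_j$ about $\alpha$ (if $j=0$) or $\beta_j$ (if $j\ge1$), and $T_1,\dots,T_m$ have the same handedness.

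In coordinates, move $j$ sends $(w,h)$ to $(E_j^{-1}w,E_jh)$. Here $E_0$ adds $\sum_jn_jh_j$ to $h_0$, while $E_j$ adds $n_jh_0$ to $h_j$ for $j\ge 1$. For $N\ge1$, set
\begin{equation}\label{eq:word}
\varphi_N=(T_0^N\,T_1)\,(T_0^N\,T_1)\,(T_0^N\,T_1T_2\cdots T_m).
\end{equation}

\begin{lemma}\label{lem:pA}
The class $\varphi_N$ is a principal pseudo-Anosov. Its flat structure is some $X(w,h)$ on which the moves in \eqref{eq:word} can be performed in order.
\end{lemma}

\begin{proof}
Let $j_1,\dots,j_d$ be the sequence of moves. Every index occurs, so $E_{j_d}\cdots E_{j_1}$ and $E_{j_1}\cdots E_{j_d}$ are irreducible nonnegative matrices dominating the identity. Let $h$ and $w$ be positive eigenvectors for the first and second, with eigenvalues $\lambda,\lambda'>1$. After $t$ moves, $(w,h)$ has become
\[
\big(E_{j_{t+1}}\cdots E_{j_d}\,w/\lambda',\ E_{j_t}\cdots E_{j_1}h\big).
\]
These vectors are positive, so every move is allowed, and the last one leads to $(w/\lambda',\lambda h)$. The map carrying the first tiling to the last represents $\varphi_N$ and is affine, with derivative $\mathrm{diag}(1/\lambda',\lambda)$. It preserves total area, so $\lambda'=\lambda$.
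\end{proof}

\subsection{A grid and a fan of rectangles}

Call each of the three runs $T_0^N$ a \define{block}, and assume $N\ge5$. Fix a block, and let $u$ and $c$ be the vectors at its start. Then \emph{both $u$ and $u+Nc$ point up and to the left}.

Lift the row to a strip in the completed universal cover, with lower boundary $\sigma$. Label the singular points of $\sigma$ in increasing order as $a_i$, with $a_0$ at the special corner. Label those of $\sigma+u$ in increasing order as $b_j$, with $b_0$ the first one at or after $a_0+u$. There are $r,s\ge1$, independent of $N$, such that $a_{i+r}=a_i+c$ and $b_{j+s}=b_j+c$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.85]
\fill[gray!25] (3,0)--(3.7,0.3)--(4,0.8)--(4,0)--cycle;
\fill[gray!25] (0,2.2)--(0.7,2.5)--(1,3)--(0,3)--cycle;
\draw (0,0) rectangle (4,3);
\draw[thick] (1.6,-0.9)--(2.4,-0.6)--(3,0)--(3.7,0.3)--(4,0.8)--(4.9,1.2)--(5.4,1.9) node[right]{$\sigma$};
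\draw[thick] (-1.4,1.3)--(-0.6,1.6)--(0,2.2)--(0.7,2.5)--(1,3)--(1.9,3.4)--(2.4,4.1) node[right]{$\sigma+u$};
\fill (3,0) circle (2pt) node[below right]{$a_i$};
\fill (4,0.8) circle (2pt) node[below right]{$a_{i+1}$};
\fill (0,2.2) circle (2pt) node[above left]{$b_j$};
\fill (1,3) circle (2pt) node[above left]{$b_{j+1}$};
\node at (2,1.5) {$R_{ij}$};
\end{tikzpicture}
\caption{The rectangle $R_{ij}$. The shaded pieces lie in adjacent strips.}
\label{fig:rect}
\end{figure}

\begin{lemma}\label{lem:grid}
For $-1\le i<r$ and $2s\le j<(N-2)s$, the points $(a_i,a_{i+1},b_{j+1},b_j)$ span a maximal rectangle $R_{ij}$.
\end{lemma}

\begin{proof}
Write $\preceq$ for the coordinatewise order on the plane. For $-1\le i\le r$ and $2s\le j\le(N-2)s$, we have $a_0-c\preceq a_i\preceq a_0+c$ and
\begin{equation}\label{eq:range}
u+2c\ \preceq\ b_j-a_0\ \preceq\ u+(N-1)c.
\end{equation}
Thus $u+c\preceq b_j-a_i\preceq u+Nc$, so $b_j$ lies above and to the left of $a_i$. Hence the four points of the lemma lie on the bottom, right, top, and left sides of a planar rectangle. As $\sigma$ is increasing, this rectangle is contained in the strip except for the two shaded pieces in Figure~\ref{fig:rect}.

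The lower piece lies in the box with opposite corners $a_i$ and $a_i+c$. Across the arc of $\sigma$ from $a_i$ to $a_{i+1}$ is another copy of the strip, which we develop into the plane. Its two boundaries are increasing. The near one meets the piece only along that arc. The far one passes through $a_i-u-c$. Since $u$ and $u+2c$ point up and to the left, that point is below and to the right of the whole box, so the far boundary misses the box. Therefore the piece lies in this second strip and meets no further singular points. The upper piece is symmetric.
\end{proof}

Move $0$ does not change $\Gamma$, and move $1$ changes only the column of $\beta_1$. By Lemma~\ref{lem:row}, the special corner and its two edges are therefore the same in all three blocks. We lift the three rows so that \emph{they share the points $a_{-1},a_0,a_1$}.

\begin{lemma}\label{lem:fan}
There is a finite sequence of singular points $x_n$ such that both
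\[
(a_{-1},a_0,x_{n+1},x_n)\qquad\text{and}\qquad(a_0,a_1,x_{n+1},x_n)
\]
span maximal rectangles for each pair of consecutive terms. It contains, in order, the points $b_{2s},\dots,b_{(N-2)s}$ of the first block, then those of the second, and then those of the third.
\end{lemma}

\begin{proof}
Consider the rectangles that have $a_0$ as their lower right corner and lie in the sector of the special corner. Those that are maximal with this property form a sequence $K_n$, growing taller and narrower with $n$. Each has a singular point $x_n$ on its left side and the next one, $x_{n+1}$, on its top side. In every block, the part of $R_{-1,j}$ above $a_0$ equals the part of $R_{0,j}$ to the left of $a_0$, and is one of the $K_n$. So the listed points $b_j$ occur among the $x_n$. They occur in the stated order, by the heights in \eqref{eq:range} and because each block starts with the vector $u$ at which the previous one ended.

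Keep the $K_n$ from the first one supplied by the first block to the last one supplied by the third. The first is the widest, and it extends downward as far as $a_{-1}$. Hence every $K_n$ extends that far. The last is the narrowest, and its left side is still to the left of $a_{-1}$. Hence $a_{-1}$ lies on the bottom side of every extension. This gives the first family of maximal rectangles. Symmetrically, the last $K_n$ is the tallest and extends rightward to $a_1$, while the top of the first is above $a_1$. This gives the second family.
\end{proof}

\section{Non-geometric triangulations via Dehn filling}\label{sec:filling}

We now let $N\to\infty$ and follow the shapes of the rectangles from Lemmas~\ref{lem:grid} and~\ref{lem:fan}.

\subsection{The limiting manifold}

Build $\mathring M_{\varphi_N}$ from copies of $\Scirc\times I$, glued cyclically by the twists in \eqref{eq:word}. Replacing each block by a copy of $(\Scirc\times[-1,1])\smallsetminus(\alpha\times\{0\})$ gives a manifold $M_\infty$ that is independent of $N$. We recover $\mathring M_{\varphi_N}$ by $\pm1/N$ Dehn filling on the three new cusps, in the framing given by the fibers.

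\begin{lemma}\label{lem:hyperbolic}
The manifold $M_\infty$ has a complete hyperbolic metric of finite volume.
\end{lemma}

\begin{proof}
View $M_\infty$ as the complement in $\mathring M_{\varphi_1}$ of three essential curves $\alpha_k$, lying on distinct fibers $F_k$. It is irreducible, and it is not Seifert fibered because it has a hyperbolic filling. By Thurston's hyperbolization theorem \cite{Thu82}, it suffices to show that every incompressible torus $T$ is parallel to a cusp.

Seen in the product region between them, consecutive curves $\alpha_k$ are $\alpha$ and its image under $T_1$ or $T_1\cdots T_m$. So they intersect essentially \cite[Proposition 3.4]{FM12}.

Isotope $T$ to meet the $F_k$ minimally. The intersection is nonempty because $\pi_1\Scirc$ is free, and it cuts $T$ into incompressible annuli. An incompressible annulus in a product region is either isotopic to a vertical one or parallel to an annulus in one end $F_k$. In the second case we call it a cap. By minimality, the annulus in $F_k$ then contains $\alpha_k$.

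A cap cannot adjoin a vertical annulus, since that would make $\alpha_k$ disjoint from a consecutive curve. If all the annuli are caps, then $T$ lies in a solid torus with core $\alpha_k$, and is parallel to that cusp. If all are vertical, the curves $T\cap F_1$ are periodic under the pseudo-Anosov monodromy. They are therefore peripheral, and $T$ is parallel to a cusp of $\mathring M_{\varphi_1}$.
\end{proof}

Fix a block, and let $\gamma\in\pi_1\Scirc$ be the deck transformation that translates its strip by $c$. Write $\rho_N$ for the fiber representation of $\varphi_N$, marked by the tiling at the start of the block.

\begin{lemma}\label{lem:limit}
The $\rho_N$ can be conjugated so that, as $N\to\infty$,
\[
\rho_N(\gamma)\to(z\mapsto z+1),\qquad \rho_N(\gamma)^N\to(z\mapsto z+\zeta)\quad\text{with }\zeta\notin\RR,
\]
and so that $\hat a_i\to A_i$ and $\hat b_j\to B_j$ for all $i,j$, where the $A_i$ and $B_j$ are distinct points of $\CC$. Moreover, $A_{i+r}=A_i+1$ and $B_{j+s}=B_j+1$.
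\end{lemma}

\begin{proof}
By Thurston's Dehn surgery theorem \cite[Chapter 5]{Thu78}, the holonomies of the fillings, pulled back to $\pi_1M_\infty$ and suitably conjugated, converge to the holonomy of $M_\infty$. They restrict to $\rho_N$ on the fundamental group of the fiber $\Scirc\times\{-1\}$ of our block. The new cusp group is generated by $\gamma$ and a meridian, and with the right orientation the filling identifies this meridian with $\gamma^N$. In the limit, the two generators become independent translations, which we normalize as stated.

The stabilizers of the $a_i$ and $b_j$ are peripheral subgroups of $\pi_1\Scirc$ that do not depend on $N$, so their fixed points converge. No two of these subgroups commute, and none commutes with $\gamma$. The limit is faithful on $\pi_1\Scirc$, so the limiting fixed points are distinct from each other and from $\infty$.
\end{proof}

\subsection{Two consequences of positivity}

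Suppose, toward a contradiction, that $\varphi_N$ fails to be mixed for infinitely many $N$. Pass to a subsequence, and reverse the orientation of $M_\infty$ if necessary. We may then assume that
\begin{equation}\label{eq:assume}
\im z(R)\ge0\quad\text{for every maximal rectangle $R$ of every $\varphi_N$.}
\end{equation}

\begin{lemma}\label{lem:line}
Under assumption \eqref{eq:assume}, the points $A_i$ of each block lie on a horizontal line.
\end{lemma}

\begin{proof}
Fix $0\le i<r$, $0\le j<s$, and $n\ge2$. Apply \eqref{eq:assume} to $R_{i,j+ns}$ and let $N\to\infty$. This gives
\[
\im\frac{(A_{i+1}-A_i)(B_{j+1}-B_j)}{(B_j+n-A_i)(B_{j+1}+n-A_{i+1})}\ \ge\ 0 .
\]
Multiplying by $n^2$ and letting $n\to\infty$, we get $\im\big[(A_{i+1}-A_i)(B_{j+1}-B_j)\big]\ge0$. On the other hand,
\[
\sum_{i=0}^{r-1}\sum_{j=0}^{s-1}(A_{i+1}-A_i)(B_{j+1}-B_j)=(A_r-A_0)(B_s-B_0)=1 .
\]
So every term is real. Summing over $j$ alone shows that $A_{i+1}-A_i$ is real.
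\end{proof}

Let $\chi_N$ be the M\"obius map sending $\hat a_{-1},\hat a_0,\hat a_1$ to $1,\infty,0$. For a singular point $x\ne a_0$, set $H_N(x)=\im\chi_N(\hat x)$. This function is unaffected by conjugating $\rho_N$, and it is the same for all three blocks.

\begin{lemma}\label{lem:monotone}
Under assumption \eqref{eq:assume}, $H_N$ is nondecreasing along the sequence $x_n$ of Lemma~\ref{lem:fan}.
\end{lemma}

\begin{proof}
Put $y=\chi_N(\hat x_n)$ and $y'=\chi_N(\hat x_{n+1})$. By \eqref{eq:shape}, the two rectangles in Lemma~\ref{lem:fan} have shapes $z=(y'-y)/(1-y)$ and $z'=(y'-y)/y'$. Hence
\[
\frac1z+\frac1{z'}=1+\frac1{y'-y}.
\]
The left side has nonpositive imaginary part, so $\im(y'-y)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exists}]
By Lemma~\ref{lem:pA}, it suffices to contradict \eqref{eq:assume}. Work in the $k$th block, normalized as in Lemma~\ref{lem:limit}. The maps $\chi_N$ converge to the M\"obius map $\chi$ sending $A_{-1},A_0,A_1$ to $1,\infty,0$. By Lemma~\ref{lem:line}, $\chi^{-1}(\RR\cup\{\infty\})$ is a horizontal line together with $\infty$. In particular, $\chi(\infty)$ is a real number. For each fixed large $n$, Lemma~\ref{lem:limit} gives limits
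\begin{align*}
H_k^-(n)&:=\lim_{N\to\infty}H_N(b_{ns})=\im\chi(B_0+n),\\
H_k^+(n)&:=\lim_{N\to\infty}H_N(b_{(N-n)s})=\im\chi(B_0+\zeta-n).
\end{align*}
Both tend to $\im\chi(\infty)=0$ as $n\to\infty$.

By Lemma~\ref{lem:monotone}, for all large $n$ and $n'$ we have
\[
H_1^-(n')\ \le\ H_2^-(n)\ \le\ H_2^+(n)\ \le\ H_3^-(n').
\]
Letting $n'\to\infty$ shows that $H_2^-(n)=H_2^+(n)=0$. So in the second block, $B_0+n$ and $B_0+\zeta-n$ lie on the same horizontal line. This is impossible, because $\zeta\notin\RR$. Hence $\varphi_N$ is mixed for all large $N$.
\end{proof}

\end{document}
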